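# A sum-of-squares proof of the quantum first fundamental theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lehrer, Zhang and Zhang proved that the invariants of the quantum general linear, symplectic and orthogonal groups in a braided tensor product of quantum symmetric algebras are generated by quadratic elements. We give one short proof for all three families. A sum-of-squares identity settles the case $q=1$, and Nakayama's lemma gives the rest. No result of invariant theory, classical or quantum, is assumed.

## 1. The theorem

Let $\mathbb K=\mathbb C(q^{1/2})$, and let $\mathcal O\subset\mathbb K$ be the local ring of functions regular at $q^{1/2}=1$. Its maximal ideal is generated by $\hbar=q-1$. A bar denotes reduction modulo $\hbar$. We recall the definitions of [LZZ].

**The quantum groups.** There are three cases:

- (GL) $U=U_q(\mathfrak{gl}_N)$ and $G=GL_N(\mathbb C)$;
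- (Sp) $U=U_q(\mathfrak{sp}_N)$ and $G=Sp_N(\mathbb C)$;
- (O) $U=U_q(\mathfrak o_N)$ and $G=O_N(\mathbb C)$.

The Hopf algebra $U$ has group-like Cartan generators $k^{\pm1}$, and generators $e_s,f_s$ with
$$\Delta e_s=e_s\otimes k_s+1\otimes e_s,\qquad \Delta f_s=f_s\otimes1+k_s^{-1}\otimes f_s .$$
In case (O) it has one more group-like generator $\sigma$.

On the natural module $V$, the Cartan generators act diagonally by powers of $q$, and $f_s$ acts as the transpose of $e_s$. In case (GL), $V$ has basis $v_1,\dots,v_N$, the element $e_s$ acts as the matrix unit $E_{s,s+1}$, and $c=\sum v_a\otimes v_a^*\in V\otimes V^*$ is invariant.

In the other cases $V$ has basis $v_{\pm1},\dots,v_{\pm n}$, together with $v_0$ if $N=2n+1$. For $s<n$, $e_s$ acts as $E_{s,s+1}-E_{-s-1,-s}$. The table gives $e_n$ and the standard invariant tensor $c\in V\otimes V$, with sums over $1\le a\le n$.

| | $e_n$ | $c$ |
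|---|---|---|
| $\mathfrak{sp}_{2n}$ | $E_{n,-n}$ | $\sum(q^{n+1-a}v_a\otimes v_{-a}-q^{a-n-1}v_{-a}\otimes v_a)$ |
| $\mathfrak o_{2n}$ | $E_{n-1,-n}-E_{n,1-n}$ | $\sum(q^{n-a}v_a\otimes v_{-a}+q^{a-n}v_{-a}\otimes v_a)$ |
| $\mathfrak o_{2n+1}$ | $E_{n,0}-E_{0,-n}$ | $v_0\otimes v_0+\sum(q^{n-a}v_a\otimes v_{-a}+q^{a-n-1}v_{-a}\otimes v_a)$ |

For odd $N$, $\sigma$ acts as $-1$. For even $N$ it interchanges $v_n$ and $v_{-n}$ and fixes the other basis vectors, up to an overall sign that plays no role. In cases (Sp) and (O) we realise $G$ as the stabiliser of $\bar c$. In case (O), $\sigma$ is then an element of $G$ of determinant $-1$.

Let $R$ be the universal $R$-matrix, $\tau$ the flip, and $\check R=\tau R$. We use one standard fact, which is visible in the explicit formulas for $R$ [KS, Ch. 8].

> **(R)** On a tensor product of two of the modules $V,V^*$, the matrix of $R$ has entries in $\mathcal O$ and reduces to the identity modulo $\hbar$.

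**The algebra.** In cases (Sp) and (O), put $V_1=\dots=V_m=V$. In case (GL), fix $t$ and put $V_i=V$ for $i\le t$ and $V_i=V^*$ for $t<i\le m$.

Let $\chi(\lambda)=\lambda-q$ in cases (GL) and (Sp), and $\chi(\lambda)=(\lambda-q)(\lambda-q^{1-N})$ in case (O). The algebra $S_q(V_i)$ is the quotient of the tensor algebra of $V_i$ by the ideal generated by $\chi(\check R)(V_i\otimes V_i)$. The braided tensor product
$$\mathcal A=S_q(V_1)\otimes\cdots\otimes S_q(V_m)$$
is a graded $U$-module algebra.

Let $X_i:V_i\to\mathcal A$ be the inclusions. The images $X_{ia}$ of the basis vectors generate $\mathcal A$. Write $X_iX_j$ for the map $v\otimes w\mapsto X_i(v)X_j(w)$. By construction,
$$X_iX_i\,\chi(\check R)=0,\qquad X_jX_i=X_iX_j\,\check R\quad(i<j).\tag{1}$$
As in [LZZ], the second relation has $\check R^{-1}$ in place of $\check R$ when $t<i<j$ in case (GL).

Define invariants $\Psi_{ij}=X_iX_j(c)$. Let $I$ be the set of pairs $(i,j)$ with
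$$i\le t<j\ \ \text{(GL)},\qquad i<j\ \ \text{(Sp)},\qquad i\le j\ \ \text{(O)}.$$
Let $L\subset\mathcal A$ be the $\mathcal O$-subalgebra generated by the $X_{ia}$.

**Theorem.** *The algebra of invariants $\mathcal A^U$ is generated by the $\Psi_{ij}$ with $(i,j)\in I$. More precisely, for any total order on $I$, the ordered monomials in these elements span $L\cap\mathcal A^U$ over $\mathcal O$ and span $\mathcal A^U$ over $\mathbb K$.*

The first sentence is the main theorem of [LZZ], stated there as four separate theorems. There is no condition relating $m$, $t$ and $N$.

## 2. Earlier proofs, and what is new

In cases (O) and (Sp), the proof in [LZZ] starts from Schur–Weyl duality with the Birman–Murakami–Wenzl algebra. It then reduces tangle diagrams, using commutation relations proved beforehand. Case (GL) has a separate proof through quantum Howe duality, with an extra argument for small $N$. Y. Zhang [Z] extended that case to supergroups, again by Howe duality. Hu and R. B. Zhang [HZ] adapted the diagram method to $G_2$.

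A symplectic version had been proved earlier by Strickland [S], and a general linear version for the unbraided product by Goodearl, Lenagan and Rigal [GLR]. The shortest earlier route I know to such results is that of Goodearl and Lenagan [GL]. They recover these two theorems for transcendental $q$ by reduction modulo $q-1$ and Nakayama's lemma. Step 4 below is their argument.

That route leaves two substantial inputs to other sources. One is the classical first fundamental theorem. The other is an integral form whose reduction is identified with the classical polynomial ring, which is a flatness statement. The present proof needs neither.

1. **The classical theorem is proved directly, by positivity (§3).** The usual proofs use Capelli's identity [W], or Schur–Weyl duality and a reduction of the other groups to $GL_N$ [GW, Ch. 5]. Our ingredients are old: the Fischer inner product, and a form of the relation between the Casimir operators of a dual pair in the sense of Howe [H]. Dahlqvist [D] also derives the classical theorem from the Casimir operator, through moment formulas for Brownian motion. I have not seen the immediate deduction of Lemma 1 elsewhere.

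2. **Flatness is not used (§4).** It suffices that $L/\hbar L$ is *some quotient* of a polynomial ring, and this can be read off from (1).

The proof therefore uses no duality theorem, diagrams, monomial basis of $\mathcal A$, highest weight theory or complete reducibility theorem. It also gives the integral statement in the Theorem. The commutation relations among the $\Psi_{ij}$ are not needed. Since [LZZ] records them alongside the theorem, we derive them in an appendix.

## 3. The case $q=1$

Let $P=\mathbb C[x_{ia}]$ be the symmetric algebra of the $G$-module $\bar V_1\oplus\dots\oplus\bar V_m$, where $\bar V_i$ is $\mathbb C^N$ or its dual. Put $\partial_{ia}=\partial/\partial x_{ia}$ and
$$r_{ij}=\sum_{a,b}\bar c_{ab}\,x_{ia}x_{jb},\qquad D_{ij}=\sum_{a,b}\bar c_{ab}\,\partial_{ia}\partial_{jb},$$
where the $c_{ab}$ are the coefficients of $c$. In case (GL) we take $i\le t<j$. Otherwise we allow all $i,j$, noting that $r_{ji}=r_{ij}$ in case (O) and $r_{ji}=-r_{ij}$ in case (Sp). In case (O), and in this section only, we change basis so that $\bar c_{ab}=\delta_{ab}$. Proposition 2 below does not depend on the basis.

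Give $P$ the Fischer Hermitian product, for which distinct monomials are orthogonal and $\|x^\mu\|^2=\mu!$. The adjoint of multiplication by $x_{ia}$ is $\partial_{ia}$, so the adjoint of multiplication by $r_{ij}$ is $D_{ij}$.

On the degree $d$ part $P_d$, this product is $d!$ times the usual product on symmetric tensors. Hence the adjoint of $g\in G$ is its conjugate transpose, which also lies in $G$. Multiplication by $r_{ij}$ commutes with $G$, and therefore so does $D_{ij}$.

**Lemma 1.** *If $p\in P_d^G$ with $d>0$, and $D_{ij}p=0$ for all $i,j$, then $p=0$.*

*Proof. Cases (Sp) and (O).* Write $r_{ij}=\sum_a\eta_ax_{ia}x_{ja'}$. Here $a'=-a$ and $\eta_a=\operatorname{sgn}a$ in case (Sp), while $a'=a$ and $\eta_a=1$ in case (O). The sign $\varepsilon=\eta_a\eta_{a'}$ is $-1$ and $+1$ respectively.

Matrix units act on $P$ by $E_{ab}=\sum_ix_{ia}\partial_{ib}$, and $E_{ab}^*=E_{ba}$. Moving derivatives to the right gives
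$$\sum_{a,b}\eta_a\eta_b\,E_{ba}E_{b'a'}=\sum_{i,j}r_{ij}D_{ij}+\varepsilon\sum_aE_{aa}.\tag{2}$$
The element $E_{ab}-\eta_a\eta_bE_{b'a'}$ annihilates $\bar c$, so it lies in the Lie algebra of $G$. Thus $E_{ab}p=\eta_a\eta_bE_{b'a'}p$. Apply (2) to $p$ and take the inner product with $p$:
$$\sum_{a,b}\|E_{ab}p\|^2=\varepsilon d\,\|p\|^2.\tag{3}$$

In case (Sp) we have $\varepsilon=-1$, so $p=0$.

In case (O), $E_{aa}$ multiplies a monomial by its degree $d_a$ in $x_{1a},\dots,x_{ma}$. Since $G$ contains the diagonal sign matrices, all the $d_a$ are even in every monomial of $p$. Hence $\sum d_a^2\ge2\sum d_a=2d$, and so $\sum_a\|E_{aa}p\|^2\ge2d\|p\|^2$. By (3), $p=0$.

*Case (GL).* Put $E_{ab}=\sum_{i\le t}x_{ia}\partial_{ib}$ and $F_{ab}=\sum_{j>t}x_{ja}\partial_{jb}$. Invariance gives $E_{ab}p=F_{ba}p$. Also $\sum_{a,b}E_{ba}F_{ba}=\sum_{i,j}r_{ij}D_{ij}$. As before, we get $\sum\|E_{ab}p\|^2=0$. Therefore
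$$dp=\sum_a(E_{aa}+F_{aa})p=2\sum_aE_{aa}p=0.\qquad\square$$

**Proposition 2.** *The algebra $P^G$ is generated by the $r_{ij}$ with $(i,j)\in I$.*

*Proof.* Let $Q\subset P^G$ be the subalgebra they generate. It contains every $r_{ij}$. We show $Q_d=P_d^G$ by induction on $d$, the case $d=0$ being clear. Let $d>0$, and let $p\in P_d^G$ be orthogonal to $Q_d$. Each $D_{ij}p$ is an invariant of smaller degree, so it lies in $Q$. Hence
$$\|D_{ij}p\|^2=\langle p,\,r_{ij}D_{ij}p\rangle=0,$$
and $p=0$ by Lemma 1. $\square$

## 4. Proof of the Theorem

**Step 1. The algebra $\bar L=L/\hbar L$ is a quotient of $P$.**

By (R), $\check R^{\pm1}$ reduces to $\tau$, and $\chi(\check R)$ reduces to $\tau-1$ or to $(\tau-1)^2=-2(\tau-1)$. So the relations (1) say that the $\bar X_{ia}$ commute. We obtain a graded surjective homomorphism
$$\pi:P\to\bar L,\qquad x_{ia}\mapsto\bar X_{ia},\qquad r_{ij}\mapsto\bar\Psi_{ij}.$$

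**Step 2. The map $\pi$ is equivariant.**

For each Cartan generator $k$, put $h_k=(k-1)/\hbar$, so that $\Delta h_k=h_k\otimes k+1\otimes h_k$. Let $T\subset U$ consist of all $e_s$, $f_s$ and $h_k$, together with $\sigma-1$ in case (O). These elements have counit zero, so they annihilate $\mathcal A^U$.

The matrices of $e_s,f_s,h_k$ on $V$ have entries in $\mathcal O$. Their reductions are, up to nonzero scalars, the usual generators of the Lie algebra $\mathfrak g$ of $G$. Their matrices on $V^*$ also have entries in $\mathcal O$, and reduce to the negative transposes. We let them act on $P$ as these elements of $\mathfrak g$, and let $\sigma$ act as an element of $G$.

Each $k^{\pm1}$ multiplies a monomial in the $X_{ia}$ by a power of $q$. It therefore preserves $L$ and acts trivially on $\bar L$. By the coproduct formulas, $e_s,f_s,h_k$ preserve $L$ and induce derivations of $\bar L$, while $\sigma$ induces an automorphism. These maps commute with $\pi$ on the generators, hence everywhere. Thus $\pi u=u\pi$ for all $u\in T$.

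**Step 3. If $y\in L_d\cap\mathcal A^U$, then $\bar y\in\pi(P_d^G)$.**

Let $J=P_d\cap\ker\pi$, which is stable under $T$ by Step 2. On $P$ we have $e_s^*=f_s$, $h_k^*=h_k$ and $\sigma^*=\sigma$. So the orthogonal complement $J^\perp\subset P_d$ is also stable under $T$.

Choose $p\in J^\perp$ with $\pi(p)=\bar y$. For $u\in T$ we have $\pi(up)=u\bar y=0$, so $up\in J\cap J^\perp=0$. Thus $p$ is annihilated by $\mathfrak g$, and in case (O) it is fixed by $\sigma$. The groups $GL_N$, $Sp_N$ and $SO_N$ are connected, and $O_N=SO_N\cup\sigma SO_N$. Hence $p\in P_d^G$.

**Step 4. Conclusion.**

Put $M=L_d\cap\mathcal A^U$. It is a submodule of the finitely generated module $L_d$ over the Noetherian local ring $\mathcal O$, so it is finitely generated. Let $B\subset M$ be the $\mathcal O$-span of the ordered monomials in the $\Psi_{ij}$ that lie in degree $d$.

Let $y\in M$. By Step 3 and Proposition 2, there is $y'\in B$ with $\bar y=\bar y'$. So $y-y'=\hbar w$ with $w\in L_d$. The element $w=\hbar^{-1}(y-y')$ is invariant, so $w\in M$. Therefore $M=B+\hbar M$, and Nakayama's lemma gives $M=B$.

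Finally, $\mathcal A^U$ is graded, and every invariant of degree $d$ lies in $M$ after multiplication by a power of $\hbar$. This proves the Theorem. $\square$

**Remark.** The relations (1) were used only to show that $L/\hbar L$ is commutative. So the Theorem holds for every graded $U$-module algebra that has this property and is generated in degree one by images of the $V_i$.

In case (GL), [LZZ] works with a model of $\mathcal A$ built as the braided product of two algebras of matrix coefficients, one for $V$ and one for $V^*$. The relations $RT_1T_2=T_2T_1R$ among matrix coefficients reduce to commutativity by (R). Hence the proof applies directly to that model too.

## Appendix. The commutation relations

This appendix is not used above. As in [LZZ], the method is naturality of the braiding together with the skein relation. A few formulas in the arXiv text of [LZZ] differ from those below in a sign, an index or the order of two factors.

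Put $z=q-q^{-1}$, $\alpha(v)=v\otimes c$ and $\beta(v)=c\otimes v$. Since $c$ is invariant, naturality gives
$$\check R_{12}\alpha=\check R_{23}^{-1}\beta,\qquad \check R_{23}\beta=\check R_{12}^{-1}\alpha.\tag{4}$$

**Cases (O) and (Sp).** Let $\omega$ be the bilinear form whose matrix is inverse to $(c_{ab})$. Let $C$ be the operator $w\mapsto\omega(w)c$ on $V\otimes V$, so that $C_{12}\alpha=\beta$ and $C_{23}\beta=\alpha$. We use the following standard properties of $\check R$ [KS, Ch. 8]:

- $\check R-\check R^{-1}=z(1-C)$.
- $V\otimes V$ is the direct sum of $\mathbb Kc$ and the eigenspaces for $q$ and $-q^{-1}$.
- The eigenvalue on $c$ is $q^{1-N}$ in case (O) and $-q^{-1-N}$ in case (Sp).

In case (Sp), (1) gives $\Psi_{ii}=0$, and we put $\kappa=0$. In case (O) we have $\omega(c)=1+(q^{N-1}-q^{1-N})/z$, and we put $\kappa=z/(1+q^{2-N})$. Checking on the three summands gives
$$X_iX_i\check R^{-1}=X_iX_i(q^{-1}+\kappa C).\tag{5}$$

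By (1) and (4), $X_k$ commutes with $\Psi_{ij}$ if $k<i\le j$ or $i\le j<k$. For $i<j$, and $i<k<j$ in the first line, we also get
$$\begin{aligned}
{}[X_k,\Psi_{ij}]&=X_iX_kX_j(\check R_{12}-\check R_{12}^{-1})\alpha=zX_i\Psi_{kj}-z\Psi_{ik}X_j,\\
\Psi_{ij}X_i&=X_iX_iX_j\check R_{12}^{-1}\alpha=q^{-1}X_i\Psi_{ij}+\kappa\Psi_{ii}X_j,\\
X_j\Psi_{ij}&=X_iX_jX_j\check R_{23}^{-1}\beta=q^{-1}\Psi_{ij}X_j+\kappa X_i\Psi_{jj}.
\end{aligned}\tag{6}$$
Applying $X_iX_iX_i$ to the first equation of (4) gives $(q-\kappa)[X_i,\Psi_{ii}]=0$. Hence each $\Psi_{ii}$ is central.

In a product of two $\Psi$'s, expand one factor in the generators and move the other through it by these rules. For $i<j<k$, and $i<j<k<l$ in the last two lines, this gives
$$\begin{aligned}
\Psi_{ij}\Psi_{ik}-q^{-1}\Psi_{ik}\Psi_{ij}&=\kappa\Psi_{ii}\Psi_{jk},\\
\Psi_{jk}\Psi_{ij}-q^{-1}\Psi_{ij}\Psi_{jk}&=\kappa\Psi_{jj}\Psi_{ik},\\
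\Psi_{ik}\Psi_{jk}-q^{-1}\Psi_{jk}\Psi_{ik}&=\kappa\Psi_{kk}\Psi_{ij},\\
[\Psi_{ij},\Psi_{kl}]=[\Psi_{il},\Psi_{jk}]&=0,\\
[\Psi_{ik},\Psi_{jl}]&=z(\Psi_{ij}\Psi_{kl}-\Psi_{il}\Psi_{jk}).
\end{aligned}$$

**Case (GL).** Here $\check R-\check R^{-1}=z$ on $V\otimes V$. Let $i\le t<j$. The three computations (6) hold with their last terms deleted, the first for $i<k\le t$. By (1) and (4), $X_k$ commutes with $\Psi_{ij}$ if $k<i$ or $t<k<j$. Expanding as before gives, for $i<j\le t<k<l$,
$$[\Psi_{ik},\Psi_{jl}]=0,\qquad[\Psi_{jk},\Psi_{il}]=z\Psi_{ik}\Psi_{jl}.$$
It also gives
$$\Psi_{ik}\Psi_{il}=q\Psi_{il}\Psi_{ik}\quad(i\le t<k<l),\qquad \Psi_{jk}\Psi_{ik}=q\Psi_{ik}\Psi_{jk}\quad(i<j\le t<k).$$
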